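# Optimal Inapproximability of Graph Similarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edit distance, spectral distance and cut distance compare two $n$-vertex graphs by aligning their vertices and applying a matrix norm to the difference of the adjacency matrices. An isomorphism test approximates them within the trivial factors $n^2$, $n$ and $n^2$. We show that these factors are essentially optimal. Unless the closest vector problem can be efficiently approximated within some polynomial factor, no efficient algorithm distinguishes graphs that are $n^\varepsilon$ edits apart from graphs at cut distance $n^{2-\varepsilon}$, even if fractional alignments are allowed. This gap problem is not NP-hard unless the polynomial hierarchy collapses.

We also give a general hardness criterion for mismatch norms, as asked for by Gervens and Grohe. Every mismatch norm that grows polynomially on degree-preserving switches yields a distance that is NP-hard to approximate within a polynomial factor (under non-uniform reductions, if the norm is not effectively given). For matrix norms we prove a converse.

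## 1 Introduction

Graph isomorphism can be decided in quasipolynomial time [5]. Graphs that come from data, however, are rarely isomorphic, and what one wants to know is whether they are nearly so. It is natural to hope for a robust isomorphism test, which can at least tell very similar graphs from very different ones. In this paper we show that, under the standard worst-case assumption of lattice cryptography, there is no such test.

We use the framework of Gervens and Grohe [12]. A bijection $\pi$ between the vertex sets of $G$ and $H$ leaves a *mismatch graph* $G^\pi-H$. Its size is measured by a *mismatch norm* $\mu$, and $\operatorname{dist}_\mu(G,H)$ is the minimum over all $\pi$. Counting edges gives the edit distance $\operatorname{dist}_{\rm ed}$, operator norms give local distances such as the spectral distance, and the cut norm gives the cut distance. Allowing fractional alignments and dividing the cut distance by $n^2$ gives the metric $\delta_\square$ of graph limit theory.

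Up to normalisation, the edit distance is the largest of the global distances and $\delta_\square$ is the smallest. For small $s$, the following problem therefore asks very little of an algorithm.

> **Gap$_s$**
> **Instance:** Graphs $G,H$ of order $n$.
> **Problem:** Distinguish $\operatorname{dist}_{\rm ed}(G,H)\le s(n)$ from $\delta_\square(G,H)\ge 1/s(n)$.

**Theorem 1.** *For every $\varepsilon>0$ there is a $c$ such that approximating the closest vector problem in dimension $N$ within the factor $N^c$ reduces to $\mathrm{Gap}_{n^\varepsilon}$ by a deterministic polynomial-time many-one reduction.*

So if lattice problems are hard for all polynomial factors, then edit distance and cut distance cannot be approximated within $n^{2-\varepsilon}$, and no $\ell_p$-operator distance can be approximated within $n^{1-\varepsilon}$. All these exponents are optimal. The assumption is stronger than $\mathsf P\ne\mathsf{NP}$, and for a reason: we show that approximating edit distance within $O(n\log n)$ is in $\mathsf{coAM}$.

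The main gadget is a bipartite graph that we call a *dial*. It has about $\sqrt M$ vertices, yet it can be turned into $M$ positions. Turning it by one step changes two edges, while turning it by $y$ steps creates a mismatch of cut norm $\Omega(|y|)$. We attach one dial to each variable of a linear system. The system can be enforced modulo small primes, so a large approximation gap for lattices turns into an almost quadratic gap for graphs.

Gervens and Grohe close their paper with two questions. One asks for meaningful tractable relaxations of their distances. Theorem 1 gives a negative answer in terms of worst-case distortion (Corollary 9). The other asks for natural conditions on a mismatch norm that make the distance hard to compute. We answer it in terms of the *growth* $g_\mu(w)$, the largest norm of a degree-preserving mismatch of a simple form on $4w$ vertices (Definition 12).

**Theorem 2.** *Let $\mu$ be a mismatch norm.*

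1. *Suppose that $g_\mu(w)\ge w^\alpha$ for some $\alpha>0$ and all large $w$. Then for some $\beta>0$ there is no polynomial-time factor-$n^\beta$ approximation of $\operatorname{dist}_\mu$, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. If $\mu$ is effective, this holds unless $\mathsf P=\mathsf{NP}$.*
2. *Suppose that $\mu$ is derived from a matrix norm. Then one isomorphism test, followed by sorting the vertices by degree, gives an alignment that is optimal within the factor $O(1+g_\mu(n))$.*

The first part uses only the axioms of a mismatch norm. It needs neither monotonicity nor convexity. We prove Theorem 1 in Section 4 and Theorem 2 in Section 5.

### 1.1 Related Work

Edit distance is NP-hard on trees [17] and NP-hard to approximate within constant factors [4]. Under Feige's random 3XOR hypothesis, O'Donnell, Wright, Wu and Zhou [22] showed that sparse graphs differing in an $\varepsilon$-fraction of their edges are hard to tell from graphs differing in a fixed fraction. Gervens and Grohe [12] excluded factors of at most $3$ for operator norms and proved exact hardness for the cut norm. For the fractional versions, Breitung, Gervens and Grohe [8] recently excluded factors below $2^{\max\{1/p,1-1/p\}}$ for operator norms and below $17/16$ for the cut norm.

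Any multiplicative approximation also decides isomorphism, but this is no obstacle to quasipolynomial algorithms. Beyond that observation, the published results we know of exclude only constant factors. On the algorithmic side, edit distance can be approximated with additive error $\varepsilon n^2$ in time $n^{O(\varepsilon^{-2}\log n)}$ [3], and faster for bounded VC dimension [11]. An analogy between approximate isomorphism and lattice distortion is noted in [6].

We use several known ideas.

- Encoding linear equations by graphs goes back to Cai, Fürer and Immerman [10] and, for general moduli, to Torán [26]. It was applied to approximate isomorphism in [4, 22].
- Colours are enforced through degrees in [8, 12].
- Our coAM protocol adapts those of [13, 14].
- The product of decoding instances and the use of Hadamard matrices in Appendix A.2 follow [2]; see also [18].
- Lemma 18 is a bipartite analogue of induced vertex-Ramsey constructions such as [9].

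Theorem 2(1) relies on the recent polynomial-factor hardness of the nearest codeword problem [23, 25]. Theorem 1 does not.

## 2 Preliminaries

We let $[n]=\{1,\dots,n\}$. For $t\in\mathbb Z_q$, we write $|t|$ for the least absolute value of a representative. Graphs are finite and simple. We only compare graphs of the same order $n$, and an *alignment* is a bijection between their vertex sets.

We identify a *signed graph* with its adjacency matrix, which is symmetric, has entries $0,\pm1$ and has zero diagonal. A *mismatch norm* [12] is a nonnegative function $\mu$ on signed graphs with the following properties.

- It vanishes on edgeless graphs.
- It is invariant under isomorphism, negation and adding isolated vertices.
- It satisfies $\mu(\Delta+\Gamma)\le\mu(\Delta)+\mu(\Gamma)$ whenever the matrix sum $\Delta+\Gamma$ is again a signed graph.

By a *matrix norm* we mean a seminorm on real square matrices that is invariant under permuting the index set and under padding with zeros. Every matrix norm induces a mismatch norm. The standard examples are the entrywise norms $\|\cdot\|_{(p)}$, the operator norms $\|\cdot\|_p$, their absolute versions $\|\cdot\|_{|p|}$, which ignore signs, and the cut norm
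$$\|A\|_\square=\max_{S,T}\Big|\sum_{u\in S,\,v\in T}A_{uv}\Big|.$$

A *fractional alignment* is a probability distribution $\nu$ on $\Omega=V(G)\times V(H)$ with uniform marginals. For $S,T\subseteq\Omega$ let
$$D_\nu(S,T)=\sum_{(u,u')\in S}\ \sum_{(v,v')\in T}\nu(u,u')\,\nu(v,v')\,\big(A_G(u,v)-A_H(u',v')\big).$$
Then $\delta_\square(G,H)=\min_\nu\max_{S,T}|D_\nu(S,T)|$; see [21, Chapter 8]. Every alignment $\pi$ satisfies $\|G^\pi-H\|_\square\ge n^2\delta_\square(G,H)$.

Our first source of hardness is the following problem, where $d$ denotes Euclidean distance.

> **GapCVP$_\gamma$**
> **Instance:** A basis of a full-rank lattice $\Lambda\subseteq\mathbb Z^N$, a vector $t\in\mathbb Z^N$, a rational $R>0$.
> **Problem:** Distinguish $d(t,\Lambda)\le R$ from $d(t,\Lambda)>\gamma R$.

The *lattice hypothesis* states that $\mathrm{GapCVP}_{N^c}$ is not solvable in polynomial time for any constant $c$. By [15], it follows from the same assumption for the shortest vector problem, on which lattice cryptography is based [1, 24].

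Our second source is the binary nearest codeword problem, which we state in syndrome form.

**Theorem 3** ([23, 25]). *There is a $c>0$ such that the following problem is NP-hard. Given a linear system over $\mathbb F_2$ in $m$ variables and an integer $k$, distinguish the case that some solution has Hamming weight at most $k$ from the case that every solution has weight greater than $m^ck$.*

## 3 Graphs Based on Linear Equations

All our reductions start from the same gadget. Its graphs contain vertices $(i,t,j)$ for $i\in[m]$, $t\in\mathbb Z_q$ and $0\le j\le7$. A map *shifts by* $y\in\mathbb Z_q^m$ if it sends each $(i,t,j)$ to $(i,t+y_i,j)$.

**Lemma 4.** *Given a system of $r$ linear equations in $m$ variables over $\mathbb Z_q$, $q\ge2$, one can construct in time polynomial in $r,m,q$ two vertex-coloured graphs $X,Y$ of order $O(rmq^2)$ with the following properties.*

1. *They have the same number of edges and the same number of vertices of each colour.*
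2. *For every solution $y$, some colour-preserving isomorphism $X\to Y$ shifts by $y$.*
3. *Every colour-preserving homomorphism $X\to Y$ shifts by a solution.*

*Proof.* Replace each equation $\sum_ia_iy_i=b$ by the equations $z_0=0$, $z_i-z_{i-1}-a_iy_i=0$ for $i\in[m]$, and $z_m=b$, with fresh variables $z_i$. Each new equation has at most three variables, one of them with coefficient $1$. So it has as many solutions as its homogeneous version, namely at most $q^2$.

For every variable $x$, old or new, both graphs contain the cycle
$$\dots,(x,t,0),(x,t,1),\dots,(x,t,7),(x,t+1,0),\dots$$
of length $8q$. The vertex $(x,t,j)$ has colour $(x,j)$, and we abbreviate $(y_i,t,j)$ to $(i,t,j)$.

Every equation, say in the variables $x_k$, gets a colour of its own. In $X$, the vertices of this colour are the solutions $(t_k)$ of the homogeneous equation. In $Y$, they are the solutions of the equation itself. In both graphs, $(t_k)$ is adjacent to the vertices $(x_k,t_k,0)$.

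The first claim is clear, and translation by a solution proves the second. For the third, a vertex of colour $(x,j)$ has exactly one neighbour of colour $(x,j+1\bmod 8)$. A colour-preserving homomorphism therefore rotates the cycle of $x$ by some $y_x\in\mathbb Z_q$. It must then send the zero tuple of an equation to $(y_{x_k})$, so this tuple solves the equation. ∎

In Section 5 we need uncoloured versions $X^*,Y^*$. Number the colours $1,2,\dots$. For each colour $c$, add a vertex $v_c$ adjacent to all vertices of that colour, and attach a path of length $c$ to $v_c$. Finally add one vertex adjacent to all $v_c$. The only leaves are the ends of the new paths, and the path lengths identify the vertices $v_c$. We obtain two properties.

- **(U1)** $X^*$ and $Y^*$ are connected and have equally many vertices and edges. The isomorphisms $X^*\to Y^*$ are exactly the colour-preserving isomorphisms $X\to Y$, extended by the identity.
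- **(U2)** The vertices $(i,t,j)$ with even $j$ are pairwise non-adjacent, and none has the same neighbourhood as another vertex. Indeed, each is the only common neighbour of its two neighbours on the cycle.

## 4 Approximability for Edit Distance, Operator Norms and Cut Norm

We first express a lattice instance as a linear system with small coefficients. The proof combines standard techniques and is given in Appendix A.1.

**Lemma 5.** *From an instance $(\Lambda,t,R)$ of dimension $N\ge2$ one can compute in polynomial time an integer $2\le\sigma\le N^{O(1)}$ and an integer system $Ay=b$ with the following properties.*

1. *There are at most $\sigma$ variables and $\sigma$ equations. In each equation, the absolute values of the coefficients and the right-hand side sum to at most $\sigma$.*
2. *If $d(t,\Lambda)\le R$, there is a solution with entries in $\{0,\pm1\}$.*
3. *Every integer solution satisfies $d(t,\Lambda)\le\sigma R\|y\|_\infty$.*

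Let $P,Q$ be coprime with $M=PQ$ even. For $u\in\mathbb Z_P$ and $v\in\mathbb Z_Q$, let $z(u,v)\in\{0,\dots,M-1\}$ be congruent to $u$ modulo $P$ and to $v$ modulo $Q$. The *dial* is the bipartite graph with sides $\mathbb Z_P$ and $\mathbb Z_Q$ in which $u$ and $v$ are adjacent if $z(u,v)<M/2$. Let $E$ be its $P\times Q$ adjacency matrix, and let
$$E_y(u,v)=E(u,v)-E(u+y,v+y).$$

**Lemma 6.** *For every integer $y$ with $|y|\le M/2$, the matrix $E_y$ has exactly $2|y|$ nonzero entries, and $\|E_y\|_\square\ge|y|/16$.*

*Proof.* By the Chinese remainder theorem, $z$ is a group isomorphism $\mathbb Z_P\times\mathbb Z_Q\to\mathbb Z_M$, and $z(u+y,v+y)\equiv z(u,v)+y$. Thus $E_y$ compares a half circle with its rotation by $y$. This gives the first claim.

Let $\zeta=e^{2\pi\mathrm i/M}$. Then $\zeta^{z(u,v)}=\phi(u)\psi(v)$, where $\phi(u)=\zeta^{z(u,0)}$ and $\psi(v)=\zeta^{z(0,v)}$. Hence
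$$\Big|\sum_{u,v}E_y(u,v)\phi(u)\psi(v)\Big|=|1-\zeta^{-y}|\cdot\Big|\sum_{0\le z<M/2}\zeta^z\Big|=\frac{2\,|1-\zeta^{-y}|}{|1-\zeta|}\ge\frac{8|y|/M}{2\pi/M}\ge|y|.$$
Split $\phi$ and $\psi$ into the positive and negative parts of their real and imaginary parts. This gives 16 bilinear expressions in $[0,1]$-valued vectors. Each has absolute value at most $\|E_y\|_\square$, since a bilinear form attains its extrema on a cube at vertices. ∎

We can now give the main reduction.

**Theorem 7.** *There are a constant $C$ and a deterministic algorithm that, given an instance $(\Lambda,t,R)$ of dimension $N\ge2$ and an integer $\gamma\ge2$, computes graphs $G,H$ of order $n$ in time polynomial in $\gamma$ and the input length. With $s=(N+\log_2\gamma)^C$, they satisfy:*

1. *$\sqrt\gamma\le n\le s\sqrt\gamma$;*
2. *if $d(t,\Lambda)\le R$, then $\operatorname{dist}_{\rm ed}(G,H)\le s$;*
3. *if $d(t,\Lambda)>\gamma R$, then $\delta_\square(G,H)\ge1/s$.*

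*Proof.* Let $Ay=b$ be the system of Lemma 5, with $m$ variables. Call a quantity *small* if it is at most $(N+\log_2\gamma)^{O(1)}$.

Start with $P=Q=1$. Go through the primes in increasing order, multiplying each into the smaller of $P$ and $Q$, until both are at least $\sigma\sqrt\gamma$. This uses the first $O(\log(\sigma\gamma))$ primes. So these primes are small, and so are $P/\sqrt\gamma$ and $Q/\sqrt\gamma$. The number $M=PQ$ is even, squarefree and greater than $\sigma\gamma$.

For each prime $p\mid M$, apply Lemma 4 to the system modulo $p$. Let $X$ and $Y$ be the disjoint unions of the resulting graphs, with different colours for different primes. Write $[p,i,a]$ for the vertex $(i,a,0)$ belonging to $p$. We build $G$ from $X$, and $H$ from $Y$, as follows.

- *Clouds.* Replace each vertex $x$ by an independent set $C_x$ of $P$ vertices of the same colour, and each edge by a complete bipartite graph.
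- *Dials.* For each $i\in[m]$, add a dial with sides $U_i=\mathbb Z_P$ and $V_i=\mathbb Z_Q$. Each side gets a new colour.
- *Links.* For each prime $p\mid P$, join every $u\in U_i$ to all of $C_{[p,i,u\bmod p]}$. For each prime $p\mid Q$, join every $v\in V_i$ to all of $C_{[p,i,v\bmod p]}$.
- *Markers.* Suppose there are now $n_0$ vertices, with colours $1,\dots,K$. Add $K$ groups of $2n_0$ vertices of colour $0$, and join every vertex of colour $k\ge1$ to the first $k$ groups.

The colours are used only in the analysis. A vertex of colour $k\ge0$ has degree between $2kn_0$ and $(2k+1)n_0$.

The ratio $n/\sqrt\gamma$ is small and at least $1$, which gives the first claim. Put $\rho=\min\{P,Q\}/n$. Then $1/\rho$ is small, $|X|=|Y|\le1/\rho$, and $n_0/n\ge\rho$.

Suppose that $d(t,\Lambda)\le R$, and let $y$ be a solution with entries in $\{0,\pm1\}$. Map the clouds according to isomorphisms that shift by $y$, translate $U_i$ and $V_i$ by $y_i$, and fix the markers. Mismatches occur only inside the dials. By Lemma 6 there are at most $2m$ of them, which gives the second claim.

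Now suppose that $d(t,\Lambda)>\gamma R$. Let $\nu$ be any fractional alignment and $\delta=\max_{S,T}|D_\nu(S,T)|$. We must show that $1/\delta$ is small, so we may assume $\delta<\rho^4/4$.

*Step 1: colours are almost preserved.* Let $S$ be the set of pairs $(u,u')\in\Omega$ in which $u$ has a larger colour than $u'$. Since the marginals of $\nu$ are uniform,
$$\delta\ge D_\nu(S,\Omega)=\sum_{(u,u')\in S}\nu(u,u')\,\frac{\deg_Gu-\deg_Hu'}{n}\ge\rho\,\nu(S).$$
By symmetry, the pairs with different colours have total mass at most $2\delta/\rho\le\rho/2$.

*Step 2: the clouds determine a solution.* Each set $C_x\times V(H)$ has mass at least $\rho$. By Step 1, there is a vertex $f(x)$ of $Y$ with the same colour as $x$ such that $T_x=C_x\times C_{f(x)}$ has mass at least $\rho^2/2$. If $f$ mapped an edge $xx'$ to a non-edge, then $D_\nu(T_x,T_{x'})\ge\rho^4/4>\delta$. So $f$ is a colour-preserving homomorphism.

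By Lemma 4 and the Chinese remainder theorem, there is a $y\in\mathbb Z^m$ with $\|y\|_\infty\le M/2$ and $Ay\equiv b\pmod M$ such that $f([p,i,a])=[p,i,a+y_i]$ for all $p,i,a$. If $\|y\|_\infty\le\gamma$, then $\|Ay-b\|_\infty\le\sigma\gamma<M$. In that case $y$ is an integer solution, and Lemma 5 gives $\|y\|_\infty>\gamma/\sigma$. So in any case we can fix an $i$ with $|y_i|>\gamma/\sigma$.

*Step 3: dial $i$ is turned by $y_i$.* For a prime $p\mid P$ and $a\in\mathbb Z_p$, let
$$S_{p,a}=\{(u,u')\in U_i\times U_i\mid u\equiv a\ \text{ and }\ u'\not\equiv a+y_i\pmod p\}.$$
For such a pair, $u$ is adjacent in $G$ to all of $C_{[p,i,a]}$, while $u'$ has no neighbour in $C_{[p,i,a+y_i]}$ in $H$. Hence $D_\nu(S_{p,a},T_{[p,i,a]})=\nu(S_{p,a})\,\nu(T_{[p,i,a]})$, and so $\nu(S_{p,a})\le2\delta/\rho^2$.

There are at most $|X|\le1/\rho$ sets $S_{p,a}$. As $P$ is squarefree, they cover all pairs in $U_i\times U_i$ with $u'\ne u+y_i$. Together with Step 1, this gives
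$$\sum_{u\in U_i}\Big(\frac1n-\nu(u,u+y_i)\Big)\le\frac{2\delta}{\rho}+\frac{2\delta}{\rho^3}\le\frac{4\delta}{\rho^3}.\tag{1}$$
All summands are nonnegative. The same bound holds for $V_i$.

*Step 4: the dial yields a large cut.* Let $S_0\subseteq U_i$ and $T_0\subseteq V_i$ attain $\|E_{y_i}\|_\square$. Put $S=\{(u,u+y_i)\mid u\in S_0\}$ and $T=\{(v,v+y_i)\mid v\in T_0\}$. Then
$$D_\nu(S,T)=\sum_{u\in S_0,\,v\in T_0}\nu(u,u+y_i)\,\nu(v,v+y_i)\,E_{y_i}(u,v).$$
By (1), replacing both weights by $1/n$ changes this sum by at most $8\delta/\rho^3$. Lemma 6 now yields $\delta\ge|y_i|/(16n^2)-8\delta/\rho^3$. Therefore
$$\delta\ge\frac{\rho^3}{144\,\sigma}\cdot\frac{\gamma}{n^2},$$
and the reciprocal of the right-hand side is small. ∎

*Proof of Theorem 1.* Apply Theorem 7 with $\gamma=N^c$ for an integer $c\ge4C/\varepsilon$. For large $N$ we have $s\le N^{2C}\le N^{\varepsilon c/2}\le n^\varepsilon$. Instances of bounded dimension can be solved directly in polynomial time. ∎

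**Corollary 8.** *Assume the lattice hypothesis and let $\varepsilon>0$. No polynomial-time algorithm approximates*

1. *the edit distance or the cut distance within $n^{2-\varepsilon}$;*
2. *$\operatorname{dist}_{(p)}$ within $n^{2/p-\varepsilon}$, for $1\le p<\infty$;*
3. *$\operatorname{dist}_p$ or $\operatorname{dist}_{|p|}$ within $n^{1-\varepsilon}$, for $1\le p\le\infty$.*

*The same factors hold for the fractional edit, cut and $\ell_p$-operator distances of [8].*

*Proof.* In the first case of $\mathrm{Gap}_{n^{\varepsilon/3}}$, all the listed distances are at most $2n^{\varepsilon/3}$. In the second case, every mismatch graph $\Delta$ has $\|\Delta\|_\square\ge n^{2-\varepsilon/3}$. Now use
$$\|\Delta\|_{(p)}^p=2|E(\Delta)|\ge\|\Delta\|_\square\qquad\text{and}\qquad\|\Delta\|_{|p|}\ge\|\Delta\|_p\ge\|\Delta\|_\square/n,$$
where the last inequality is Hölder's.

The normalised fractional distances minimise, over $\nu$, the $L_1$-norm, the cut norm or the $L_p$-operator norm of the kernel $A_G(u,v)-A_H(u',v')$ on $(\Omega,\nu)$. Each lies between $\delta_\square$ and its normalised bijective counterpart, so the same gaps apply. ∎

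Theorem 1 also transfers hardness for randomised, quantum and quasipolynomial-time algorithms. Conversely, testing isomorphism and otherwise returning any alignment achieves the factors $n^2$, $n^{2/p}$ and $n$ in quasipolynomial time. So under the quasipolynomial form of the hypothesis, we have determined the best exponents for these distances.

The next corollary applies to every efficiently solvable relaxation of edit distance. It also applies to every efficiently computable graph metric in which a single edit costs at most $1$, whether it is defined by spectra, kernels or embeddings.

**Corollary 9.** *Assume the lattice hypothesis. Let $F$ be a polynomial-time computable function on pairs of graphs with $F\le\operatorname{dist}_{\rm ed}$. For every $\varepsilon>0$ there are infinitely many pairs with $F(G,H)\le n^\varepsilon$ and $n^2\delta_\square(G,H)\ge n^{2-\varepsilon}$.*

*Proof.* Otherwise, comparing $F(G,H)$ with $n^\varepsilon$ solves all but finitely many instances of $\mathrm{Gap}_{n^\varepsilon}$. ∎

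Under a subexponential assumption, $n^\varepsilon$ becomes polylogarithmic.

**Corollary 10.** *Suppose that, for some $0<\beta<1$, $\mathrm{GapCVP}_\gamma$ with $\gamma=2^{\lceil N^\beta\rceil}$ cannot be solved in time $2^{O(N^\beta)}$ times a polynomial in the input length. Then there is a $C'$ such that $\mathrm{Gap}_{(\log n)^{C'}}$ is not solvable in polynomial time.*

*Proof.* In Theorem 7 we have $n=2^{\Theta(N^\beta)}$ and $s=N^{O(1)}=(\log n)^{O(1/\beta)}$. ∎

Finally, we show why Theorem 1 should not be expected to hold with NP-hardness in place of lattice hardness.

**Theorem 11.** *The problem of distinguishing $\operatorname{dist}_{\rm ed}(G,H)\le k$ from $\operatorname{dist}_{\rm ed}(G,H)\ge12kn\ln n$, given $G,H$ of order $n\ge2$ and $k\ge1$, is in $\mathsf{coAM}$. Unless the polynomial hierarchy collapses, neither this problem nor $\mathrm{Gap}_{n^\varepsilon}$ with $\varepsilon<1/2$ is NP-hard under many-one reductions.*

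*Proof.* The verifier secretly chooses one of the two graphs at random and numbers its vertices at random. For each pair of numbers, independently with probability $1/(4k)$, it reveals whether the pair is an edge. The prover must name the chosen graph.

If the distance is at most $k$, couple the two experiments along an optimal alignment. The messages differ with probability at most $1/4$, so the prover succeeds with probability at most $5/8$.

If the distance is at least $12kn\ln n$, a fixed numbering of the other graph is consistent with the message with probability at most $e^{-3n\ln n}$. By a union bound, only the chosen graph is consistent with probability at least $1-n^{-2n}\ge15/16$.

Private coins can be made public [16], and $\mathsf{coNP}\subseteq\mathsf{AM}$ collapses the hierarchy [7]. For the last claim, $\delta_\square\ge n^{-\varepsilon}$ implies $\operatorname{dist}_{\rm ed}\ge n^{2-\varepsilon}/2\ge12n^{1+\varepsilon}\ln n$ for large $n$. ∎

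## 5 Complexity for General Mismatch Norms

An arbitrary mismatch norm need not be monotone. It may also assign a small value to large stars or bicliques, in which case the usual gadgets enforce nothing. We get around both difficulties by forcing prescribed submatrices into the mismatch graph.

**Definition 12.** Let $W$ be a real matrix with disjoint row and column sets $S$ and $T$, and let $S',T'$ be fresh copies of them. The symmetric matrix $\widehat W$ on $S\cup S'\cup T\cup T'$ has the entry $W_{st}$ at $st$ and $s't'$, the entry $-W_{st}$ at $st'$ and $s't$, and zeros elsewhere. The *growth* of $\mu$ is
$$g_\mu(w)=\max\big\{\mu(\widehat W)\ \big|\ W\in\{0,1\}^{w\times w}\big\}.$$
We also put $h(k)=\mu(\widehat{I_k})$, where $I_k$ is the identity matrix.

Each $1$ in $W$ contributes a *switch* to $\widehat W$, that is, a 4-cycle with alternating signs. Switches do not change degrees, and $\widehat{I_k}$ consists of $k$ vertex-disjoint switches. By subadditivity, $h(k)\le k\,h(1)$ and $g_\mu(w)\le w^2h(1)$.

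In Theorem 2(1), we call $\mu$ *effective* if two conditions hold. A $w\times w$ zero-one matrix $W$ with $\mu(\widehat W)\ge w^\alpha$ can be found in time $w^{O(1)}$, and $h(k)$ can be estimated within a constant factor in time $k^{O(1)}$.

**Example 13.** The all-ones matrix shows polynomial growth for the norms in Corollary 8 and for all Schatten and Ky Fan norms. The identity matrix shows it for the rank and for the vertex cover number of the mismatch graph. Passing to Laplacian matrices does not change the growth, because the Laplacian of $\widehat W$ is $-\widehat W$.

The maximum-entry norm has growth $1$, and its distance problem is graph isomorphism. The seminorm $\|A\mathbf 1\|_1$ has growth $0$, and its distance compares degree sequences.

A signed graph $\Delta$ *contains* a zero-one matrix $W$ if there are disjoint vertex sets $S,T$ such that the submatrix $\Delta[S,T]$ equals $W$ or $-W$, up to the order of rows and columns. The following lemma takes the place of monotonicity.

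**Lemma 14.** *If $\Delta$ contains $W$, then $\mu(\Delta)\ge\mu(\widehat W)/4$. In particular, $h(k')\le4h(k)$ for $k'\le k$.*

*Proof.* Add $S'$ and $T'$ as isolated vertices. Let $\pi$ exchange $S$ with $S'$, and let $\tau$ exchange $T$ with $T'$. In $\Gamma=\Delta-\Delta^\pi$, the edges that miss $S$ cancel. The other edges of $\Delta$ and $\Delta^\pi$ occupy different positions. So $\Gamma$ is a signed graph with $\mu(\Gamma)\le2\mu(\Delta)$, and $T'$ is still isolated in it. For the same reason, $\Gamma-\Gamma^\tau$ is a signed graph of norm at most $4\mu(\Delta)$.

An edge of $\Delta$ that misses $S$ or misses $T$ contributes nothing to $\Gamma-\Gamma^\tau$. An edge between $S$ and $T$ contributes its switch. Hence $\Gamma-\Gamma^\tau=\pm\widehat W$, up to isolated vertices. ∎

The next two reductions do not depend on the norm. The first is useful when disjoint switches are cheap, the second when they are expensive. Both hold for a sufficiently large absolute integer constant $C$, and they are proved in Appendix A.2.

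**Lemma 15.** *Given a matrix $W\in\{0,1\}^{w\times w}$, $w\ge2$, and a formula $\varphi$ of length at most $w$, one can compute in polynomial time graphs $G,H$ of order at most $w^C$ such that:*

1. *if $\varphi$ is satisfiable, the edges of some mismatch graph form vertex-disjoint switches;*
2. *otherwise, every mismatch graph contains $W$.*

**Lemma 16.** *Given a formula $\varphi$ of length $\ell\ge2$ and an integer $k_0\ge\ell^C$, one can compute in time $k_0^{O(1)}$ graphs $G,H$ of order at most $k_0^2$ such that:*

1. *if $\varphi$ is satisfiable, the edges of some mismatch graph form at most $k_0$ vertex-disjoint switches;*
2. *otherwise, every mismatch graph contains $I_{\ell k_0}$.*

*Proof of Theorem 2(1).* As $g_\mu$ is not identically zero, we have $h(k)\ge h(1)/4>0$ for all $k\ge1$. Put $\eta=\alpha/(4C)$, and let $J$ be a multiple of $C$ with $J\ge C/\eta$. Let $\varphi$ be a formula of sufficiently large length $\ell$.

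Suppose first that $h(\ell^{j+1})\ge\ell^\eta h(\ell^j)$ for some integer $j$ with $C\le j<J$. Apply Lemma 16 with $k_0=\ell^j$. By Lemma 14, the distance is at most $4h(\ell^j)$ if $\varphi$ is satisfiable, and at least $h(\ell^{j+1})/4$ otherwise. The ratio is at least $\ell^\eta/16$.

If there is no such $j$, then
$$h(\ell^J)\le\ell^{\eta J}h(\ell^C)\le h(1)\,\ell^{2\eta J}=h(1)\,w^{\alpha/2},\qquad\text{where }w=\ell^{J/C}.$$
Apply Lemma 15 to a $w\times w$ matrix $W$ with $\mu(\widehat W)\ge w^\alpha$. The graphs have order at most $\ell^J$. So the distance is at most $4h(1)w^{\alpha/2}$ if $\varphi$ is satisfiable, and at least $w^\alpha/4$ otherwise.

In both cases $n\le\ell^{2J}$ and the ratio is $\Omega(\ell^\eta)$. It therefore exceeds $n^\beta$ for $\beta=\eta/(3J)$.

The choice of the case, of $j$ or $W$, and of a threshold depends only on $\ell$, so it can be given as advice. If $\mu$ is effective, we can make these choices in polynomial time from estimates of $h$. This only changes the constants. ∎

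The hardness also applies to finding a good alignment, even if $\mu$ is difficult to evaluate. From an alignment that avoids the pattern, the proofs of Lemmas 15 and 16 extract in polynomial time a short solution of a linear system, and such a solution exists only if $\varphi$ is satisfiable.

*Proof of Theorem 2(2).* We may assume $n\ge3$. We first show that a symmetric $n\times n$ matrix $A$ with zero diagonal, zero row sums and entries in $[-1,1]$ satisfies
$$\|A\|\le16\,g_\mu(n).\tag{2}$$
Pad $A$ to order $n'=4k$, where $k=\lceil n/4\rceil$. Name the indices $s_i,s_i',t_i,t_i'$, for $i\in[k]$, uniformly at random. Let $Z$ be the matrix with entries
$$Z_{s_it_j}=A_{s_it_j}-A_{s_it_j'}-A_{s_i't_j}+A_{s_i't_j'}.$$
Then $Z/4$ is the difference of two convex combinations of zero-one matrices, so $\|\widehat Z\|\le8g_\mu(n)$.

Two distinct indices $u,v$ lie on different sides of $\widehat Z$ with probability $n'/(2(n'-1))\ge1/2$. Given this, their partners $u',v'$ are uniformly random distinct indices outside $\{u,v\}$, and $\widehat Z_{uv}=A_{uv}-A_{uv'}-A_{u'v}+A_{u'v'}$. Since the row sums vanish, the conditional expectation of this entry is
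$$A_{uv}\Big(1+\frac2{n'-2}+\frac2{(n'-2)(n'-3)}\Big).$$
Thus $\mathbb E\widehat Z=\lambda A$ for some $\lambda\ge1/2$, and (2) follows by convexity.

For $d\in\mathbb R^n$, let $M(d)$ be the matrix with zero diagonal and off-diagonal entries
$$M(d)_{uv}=\frac{d_u+d_v}{n-2}-\frac{\sum_xd_x}{(n-1)(n-2)}.$$
Its vector of row sums is $d$. If $d$ is the vector of row sums of a signed graph $\Delta$, the entries of $M(d)$ have absolute value at most $7$. Then (2) gives $\|\Delta-M(d)\|\le128\,g_\mu(n)$.

For a mismatch graph, $d$ lists the degree differences of the aligned vertices. The function $d\mapsto\|M(d)\|$ is convex and symmetric. If $a<a'$ and $b<b'$, then $(a-b,a'-b')$ is a convex combination of $(a-b',a'-b)$ and $(a'-b,a-b')$. So removing an inversion from an alignment does not increase $\|M(d)\|$, and an alignment $\pi_0$ that sorts by degree minimises it. Consequently,
$$\mu(G^{\pi_0}-H)\le\operatorname{dist}_\mu(G,H)+256\,g_\mu(n).$$

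The algorithm returns an isomorphism if there is one, and $\pi_0$ otherwise. If $h(1)=0$, then $g_\mu=0$ and the result is optimal. If $h(1)>0$, non-isomorphic graphs have distance at least $h(1)/4$ by Lemma 14. The approximation factor is then at most $1+1024\,g_\mu(n)/h(1)$. ∎

## 6 Concluding Remarks

Under the lattice hypothesis, the distances based on entrywise norms, operator norms and the cut norm admit no approximation substantially better than what an isomorphism test provides. Passing to fractional alignments does not help. For general matrix norms, the growth function separates two regimes. Subpolynomial growth gives an $n^{o(1)}$-approximate alignment in quasipolynomial time, while polynomial growth gives hardness within a polynomial factor.

Theorem 2 does not determine the best exponent for every norm, and it does not classify exact computation for norms of subpolynomial growth. Our reductions also leave open whether isomorphic graphs can be distinguished in polynomial time from graphs at edit distance $\varepsilon n^2$ for constant $\varepsilon$, a question raised in [11].

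## A Appendix

### A.1 Missing Proofs from Section 4

*Proof of Lemma 5.* Scale the instance so that $R=1$. Compute an LLL-reduced basis $b_1,\dots,b_N$ with Gram–Schmidt vectors $b_i^*$. By [20], $\|b_i\|\le2^{(N-1)/2}\|b_j^*\|$ for $i\le j$. We first modify the instance so that the distance does not decrease, and so that a distance of at most $1$ remains at most $2$.

*Long directions.* Let $b_k$ be the last basis vector, and suppose that $\|b_k^*\|>2$. In a lattice vector within distance $1$ of $t$, the coefficient of $b_k$ must be the integer $c$ nearest to $\langle t,b_k^*\rangle/\|b_k^*\|^2$. Replace $t$ by $t-cb_k$ and delete $b_k$. Repeat this as long as possible. All remaining basis vectors then have length at most $2^N$.

*Short directions.* Let $j$ be the largest index with $\|b_j^*\|\le4^{-N}$, if there is one. For $i\le j$ we have $\|b_i\|\le2^{-N}$. Replace each such $b_i$ by an integer multiple of length between $2^{-N-1}$ and $2^{-N}$. This passes to a sublattice and increases the distance by at most $N2^{-N}\le1$. Each $b_i^*$ is scaled by the same factor as $b_i$, so now $\|b_i^*\|\ge4^{-N}$ for all $i$.

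*Bounding the coefficients.* Let $B$ be the resulting basis matrix. The distance of a basis vector from the span of the others is a quotient of two volumes, and by the above bounds it is at least $8^{-N^2}$. Hence $\|x\|_\infty\le8^{N^2}\|Bx\|$ for all $x$.

If $t$ has distance greater than $1$ from the span of $B$, output an unsolvable system. Otherwise, subtract a lattice vector from $t$ so that its projection lies in the fundamental parallelepiped. Then $\|t\|\le N2^N+1$. So for some integer $d=O(N^2)$, every $x$ with $\|Bx-t\|\le2$ satisfies $\|x\|_\infty\le2^d$.

*Rounding.* Round the entries of $2^dB$ and $2^dt$ to integers, obtaining $\tilde B$ and $\tilde t$. For all $x$,
$$\|(\tilde Bx-\tilde t)-2^d(Bx-t)\|_\infty\le N\|x\|_\infty+1.\tag{3}$$
Choose $d'$ with $(N+3)2^d<2^{d'}\le2(N+3)2^d$. Consider the system
$$y_0=1,\qquad\tilde Bx-y_0\tilde t-e=0,$$
in which every coordinate of $x$ and $e$ stands for a sum $\sum_{0\le j<d'}2^j\xi_j$ with fresh integer variables $\xi_j$.

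If the original distance is at most $1$, then by (3) there is a solution with all variables in $\{0,\pm1\}$. Conversely, suppose the largest absolute value in an integer solution is $\kappa$. Then $\kappa\ge1$ and $\|x\|_\infty,\|e\|_\infty\le\kappa2^{d'}$. By (3),
$$\|Bx-t\|\le2\sqrt N(N+2)(N+3)\,\kappa.$$

*Carries.* Apart from $y_0=1$, we have $N$ equations $\sum_la_ly_l=0$ in $m'=O(N^3)$ variables, with coefficients of at most $d''=O(N^2)$ bits. Write $a_l=\sum_{0\le j<d''}2^ja_{lj}$ with $a_{lj}\in\{0,\pm1\}$. Replace the equation by
$$\sum_la_{lj}y_l+c_j=2c_{j+1}\quad(0\le j<d''),\qquad c_0=c_{d''}=0.$$
Summing these equations with weights $2^j$ recovers the old one. Conversely, a solution of the old equation with entries in $\{0,\pm1\}$ determines integer carries with $|c_j|\le m'$. Finally, write each carry as a sum of $m'$ fresh variables. The resulting system has all three properties for a suitable $\sigma=N^{O(1)}$. ∎

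### A.2 Missing Proofs from Section 5

We need Theorem 3 with a prescribed gap.

**Lemma 17.** *Given a formula $\varphi$ and an integer $w\ge\max\{2,|\varphi|\}$, one can compute in time $w^{O(1)}$ a system $Ay=b$ over $\mathbb F_2$ in $m$ variables and a $k\in[m]$ with the following property. If $\varphi$ is satisfiable, some solution has weight at most $k$. Otherwise, every solution has weight greater than $wk$.*

*Proof.* Apply Theorem 3. We may assume $m\ge2$ and $1\le k\le m$, since other instances are easy to decide. Given systems $Ay=b$ and $A'y'=b'$, consider the $m\times m'$ matrices whose rows $Z_i$ satisfy $A'Z_i=y_ib'$ for some solution $y$ of the first system. They form an affine space whose minimum weight is the product of the two minimum weights. Take the $j$-fold product with threshold $k^j$, where $j$ is least with $m^{cj}\ge w$. It has $m^j\le mw^{1/c}$ variables. ∎

To make every violated constraint produce the pattern $W$, we need a matrix that contains $W$ robustly.

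**Lemma 18.** *There is a constant $c_0$ with the following property. Given $W\in\{0,1\}^{w\times w}$ and an integer $\tau\ge\max\{w,2\}$, one can compute in time $\tau^{O(1)}$ a zero-one matrix $\Phi$ of order $L=\tau^{2c_0}$ such that every submatrix of $\Phi$ with at least $L/\tau$ rows and at least $L/\tau$ columns has $W$ as a submatrix, up to reordering.*

*Proof.* Take a suitable power of the Margulis–Gabber–Galil expander on $L$ vertices [19, Section 8]. It is $D$-regular, and its nontrivial eigenvalues have absolute value at most $D/(3\tau)$. Here $D=\tau^{O(1)}$ does not depend on $c_0$. By the expander mixing lemma, if $|S|\ge L/\tau$, then at most $L/(9\tau)$ vertices have no neighbour in $S$.

A *block* consists of vertices $u_1,\dots,u_w,v_1,\dots,v_w$ with pairwise disjoint neighbourhoods. Its *rectangle* has row set $\bigcup_iN(u_i)$ and column set $\bigcup_jN(v_j)$. As long as fewer than $L/2$ vertices are used, we add a block on unused vertices whose rectangle is disjoint from all earlier ones.

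This can be done greedily. Within a block, each chosen vertex excludes at most $D^2$ vertices. Once the $u_i$ are chosen, their row set meets the row sets of at most $wD^2$ earlier blocks. Avoiding the column sets of those blocks excludes at most $w^2D^4$ choices for the $v_j$. So it suffices that $L/2>2wD^2+w^2D^4$, which holds for large $c_0$.

We obtain at least $L/(4w)$ blocks. For each block, set $\Phi$ to $W_{ij}$ on $N(u_i)\times N(v_j)$, and set all remaining entries to $0$. Let $|S|,|T|\ge L/\tau$. At most $2L/(9\tau)<L/(4w)$ blocks have some $u_i$ without a neighbour in $S$ or some $v_j$ without a neighbour in $T$. Any other block supplies a copy of $W$ in $\Phi[S,T]$. ∎

*Proof of Lemma 15.* Apply Lemma 17 with gap $w^2$, and add zero columns until $m$ is a power of two. Let $F$ be an $m\times m$ Hadamard matrix, and let $q=4wm$. Over $\mathbb Z_q$, consider the system
$$\tfrac q2\big(A(y^1+\dots+y^k)-b\big)=0,\qquad z^j=Fy^j\quad(j\in[k])$$
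in the vectors $y^j,z^j\in\mathbb Z_q^m$.

If $\varphi$ is satisfiable, we can choose each $y^j$ to be a unit vector or zero. This gives a solution with entries in $\{0,\pm1\}$.

If $\varphi$ is unsatisfiable, every solution has an entry of absolute value greater than $w$. Otherwise $z^j=Fy^j$ would hold over the integers, since $wm<q/2$. Some $y^j$ has more than $w^2$ odd entries, and then $\|z^j\|_\infty\ge\|z^j\|_2/\sqrt m=\|y^j\|_2>w$, a contradiction.

*The graphs.* From now on, $y$ denotes the vector of all variables of this system. Let $X^*,Y^*$ be its graphs from Section 3, and let $\kappa$ be their order. Apply Lemma 18 with $\tau=2w^2\kappa^2$. Build $G$ from $X^*$, and $H$ from $Y^*$, by replacing each vertex $x$ with an independent set $C_x=\{x\}\times[L]$ and each edge with the bipartite graph given by $\Phi$. To orient $\Phi$, give the auxiliary vertices of $X^*$ and $Y^*$ colours of their own, and let the rows belong to the end of smaller colour.

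Let $Z$ be the block-diagonal $L\times L$ matrix consisting of $L/w$ copies of $W$. For $t\in\mathbb Z_q$, obtain $Z_t$ from $Z$ by erasing the first $\min\{|t|,w\}$ cyclic diagonals of every copy. Then $Z_0=Z$, and $Z_t=0$ for $|t|\ge w$. Up to sign, $Z_t-Z_{t\pm1}$ is a partial permutation matrix.

For each variable $i$ and each $t\in\mathbb Z_q$, let $a,b,a',b'$ be the vertices $(i,t,0),(i,t,2),(i,t,4),(i,t,6)$. By (U2), there are no edges between their clouds so far. In both graphs, place $Z_t$ on $C_a\times C_b$ and $C_{a'}\times C_{b'}$, and place $Z-Z_t$ on $C_a\times C_{b'}$ and $C_{a'}\times C_b$.

*Satisfiable formulas.* Let the isomorphism $f\colon X^*\to Y^*$ shift by a solution $y$ with entries in $\{0,\pm1\}$. Align $(x,l)$ with $(f(x),l)$. The mismatch graph is the disjoint union of the graphs $\widehat{Z_t-Z_{t+y_i}}$, up to isolated vertices. So it consists of vertex-disjoint switches.

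*Unsatisfiable formulas.* Suppose that $G^\pi-H$ does not contain $W$. Put $d=L/\tau$. Call a pair $(x,u)\in V(X^*)\times V(Y^*)$ *heavy* if $|\pi(C_x)\cap C_u|\ge2wd$. The other pairs account for fewer than $2wd\kappa^2=L/w$ vertices in total.

We claim that heavy pairs $(x,u)$ and $(x',u')$ satisfy
$$xx'\in E(X^*)\iff uu'\in E(Y^*).\tag{4}$$
Suppose that $xx'$ is an edge and $uu'$ is not. The edges of $H$ between $C_u$ and $C_{u'}$ then form a graph of maximum degree at most $w$. Choose a set $S\subseteq\pi(C_x)\cap C_u$ of size $d$. Let $T$ consist of the vertices in $\pi(C_{x'})\cap C_{u'}$ without an $H$-neighbour in $S$, so that $|T|\ge wd$. On $S\times T$, the mismatch graph is a submatrix of $\Phi$ or its transpose. So it contains $W$, a contradiction. The other direction is symmetric.

The non-heavy pairs account for fewer than $L$ vertices, so any $j$ vertices of $X^*$ have at least $j$ heavy partners. By Hall's theorem, there is a bijection $f$ with $(x,f(x))$ heavy for all $x$. By (4), $f$ is an isomorphism. It shifts by a solution $y$, and $|y_i|>w$ for some $i$.

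Again by (4), if $(x,u)$ is heavy, then $u$ and $f(x)$ have the same neighbourhood. So by (U2), the only heavy partners of $a=(i,0,0)$ and $b=(i,0,2)$ are $f(a)$ and $f(b)$. There are $L/w$ vertex-disjoint copies of $W$ on $C_a\times C_b$. Hence one of them is mapped entirely into $C_{f(a)}\times C_{f(b)}$. There $H$ has the matrix $Z_{y_i}=0$, so $G^\pi-H$ contains $W$ after all. ∎

*Proof of Lemma 16.* Apply Lemma 17 with $w=48\ell$. Let $X^*,Y^*$ be the graphs of this system for $q=2$, and let $\kappa$ be their order. For large $C$ we have $k_0\ge2k$. Put
$$r=\lfloor k_0/(2k)\rfloor\ge k_0/(4k),\qquad L=2\kappa+8k\ell(4\kappa+1).$$

*The graphs.* The graph $G$ consists of $r$ disjoint *units*. A unit has $L$ disjoint copies of $X^*$, called *layers*. For each vertex $x$ of $X^*$ it also has a *top vertex* $x^\circ$, adjacent to the $L$ copies of $x$. For each $i$ and $t$, let $a,b,a',b'$ be as in the previous proof. For $t=0$ add the edges $a^\circ b^\circ$ and $a'^\circ b'^\circ$. For $t=1$ add the edges $a^\circ b'^\circ$ and $a'^\circ b^\circ$.

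Build $H$ from $Y^*$ in the same way. The order is $r(L+1)\kappa\le k_0\ell^{O(1)}\le k_0^2$.

*Satisfiable formulas.* In every unit, apply an isomorphism that shifts by a solution of weight at most $k$ to all layers and to the top vertices. This leaves at most $2kr\le k_0$ vertex-disjoint switches.

*Unsatisfiable formulas.* Let $\pi$ be an alignment. Call a layer of $G$ *good* if $\pi$ maps it isomorphically onto a layer of $H$.

Suppose first that at least $r/2$ units have no good layer. At most $r\kappa$ layers have a top vertex in their image. By (U1), every other layer that is not good has an edge that is mapped to a non-edge. This gives at least $r(L/2-\kappa)$ disjoint positive edges of the mismatch graph. Their ends are not top vertices in either graph, so they induce a mismatch subgraph of maximum degree at most $2\kappa$. We can greedily select an induced matching of size at least
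$$\frac{r(L/2-\kappa)}{4\kappa+1}=4k\ell r\ge\ell k_0.$$
So the mismatch graph contains $I_{\ell k_0}$.

Otherwise, choose one good layer in each of at least $r/2$ units. Consider such a layer and its isomorphism $f$. Call a top vertex $x^\circ$ of its unit *placed* if $\pi(x^\circ)$ is the vertex $f(x)^\circ$ in the unit of the image layer, and *displaced* otherwise. The map $f$ shifts by a solution $y$ of weight greater than $wk$. For each $i$ with $y_i=1$, select the edge $(i,0,0)^\circ(i,0,2)^\circ$ of this unit. In total we select at least $rwk/2\ge6\ell k_0$ disjoint edges.

Suppose that half of the selected edges have both ends placed. Take their first ends as rows and their second ends as columns. In $G$ this submatrix is the identity. The images of the rows have the form $(i,1,0)^\circ$ and those of the columns the form $(i',1,2)^\circ$, and such vertices are never adjacent in $H$. So the mismatch graph contains $I_{3\ell k_0}$.

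In the remaining case there are at least $3\ell k_0$ displaced vertices. Take them as rows. As the column corresponding to $x^\circ$, take the copy of $x$ in the chosen layer of the same unit. In $G$ this submatrix is again the identity. In $H$, the image of a column vertex has one top neighbour, and all its other neighbours are images of layer vertices. So the corresponding submatrix of $H$ has at most one $1$ in each column. Its diagonal is zero, because the rows are displaced.

Regard this submatrix of $H$ as a loopless digraph of in-degree at most $1$. Such a digraph is 3-colourable. Restricting the rows and columns to a largest colour class shows that the mismatch graph contains $I_{\ell k_0}$. ∎
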